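\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Stability of the Binding Energy of Relativistic Matter
in a Quantized Radiation Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An electron with relativistic kinetic energy and spin, coupled to the
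quantized radiation field, has a self-energy that grows linearly with the
ultraviolet cutoff $\Lambda$. The known bounds on the binding energy of
matter made of such electrons also grow linearly. Here the self-energy is
subtracted exactly. If the fine structure constant $\alpha$ is small and the
nuclear charges satisfy $Z\alpha\le\gamma<2/\pi$, the binding energy per
electron is shown to be at most
$(1-\sqrt{1-(\pi\gamma/2)^2}+\eps)\,m+\Lambda\exp(-c\alpha^{-1/5})$,
for any number of electrons and nuclei. The binding energy thus obeys
stability of the second kind, with a constant independent of the cutoff, up to
exponentially large cutoffs. It also follows that, for every cutoff, the
stability inequality for relativistic matter without radiation remains valid,
up to $\eps$, when the bare mass is replaced by the physical one.
\end{abstract}

\section{Introduction}

When electrons are coupled to the quantized radiation field, most of the
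ground state energy has nothing to do with binding. Each electron carries a
cloud of photons whose energy diverges with the ultraviolet cutoff $\Lambda$.
What is observed is the difference between the energy of the assembled system
and that of its separated constituents. A stability theorem for QED should
bound this difference, per particle, on a scale that is not set by $\Lambda$.

Without radiation, relativistic matter is stable for $Z\alpha\le2/\pi$ and
small $\alpha$ \cite{LY}. Classical magnetic fields were included in
\cite{LSS,FLS}, and nonrelativistic matter in a quantized field was treated
in \cite{BFG,FFG}. Lieb and Loss \cite{LL} proved stability for two
relativistic models with quantized field. One is the no-pair model. In the
other the kinetic energy is the absolute value of the Dirac operator; it is
now called the semi-relativistic Pauli--Fierz model \cite{MS,KMS}. Their lower
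bound contains a negative term proportional to $\Lambda$. They singled out two
problems for further work: stability for the binding energy, and
renormalization of the mass.

In \cite{LL2} they bounded the binding energy per electron by a multiple of
the self-energy plus a multiple of $\Lambda$, with coefficients that are powers
of $\alpha$. That argument applies to both models. It uses a fraction of the
kinetic energy to control the Coulomb potential, and therefore loses the same
fraction of the self-energy. In the opposite direction, the binding energy of
a one-electron atom is at least a cutoff-independent multiple of the bare mass
$m$ \cite{KMS}. We know of no earlier upper bound of order $m$ for relativistic
bulk matter when the self-energy is very much larger than $m$.

Theorem \ref{main} provides such a bound for the semi-relativistic model. It
holds for every subcritical nuclear charge and for all
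$\Lambda\le m\exp(c\alpha^{-1/5})$. In this range $\Lambda/m$ may exceed every
power of $1/\alpha$, so no finite order of perturbation theory gives the
self-energy accurately enough. We never compute it. Corollary \ref{phys},
which expresses stability in terms of the physical mass, has no restriction on
$\Lambda$ at all.

The proof has three parts. First, the kinetic energy is written as an integral
over energy scales, and the integral is cut, separately for each electron, at a
large multiple of the inverse distance to the nearest other particle
(Section \ref{local}). Second, the part above the cut is almost local, and
together with the field energy it yields one full self-energy per electron
(Section \ref{self}). Third, the part below the cut is left over in its
entirety, and it controls the Coulomb potential with the sharp constant
(Section \ref{coul}).

The last two steps rest on a fact about the vacuum. Although the vector
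potential fluctuates by amounts of order $\Lambda$, the resolvent of the Dirac
operator stays close to the free resolvent down to energies exponentially
smaller than $\Lambda$. This is a form of the irrelevance of weak disorder for
three-dimensional Dirac particles, familiar in physics \cite{Fra}. It is proved
in Appendix \ref{vac}.

The limits of the result should be stated. The no-pair model has a different
self-energy, so our theorem does not transfer to it. The cutoff is smooth. The
constants have not been evaluated, and we make no claim for $\alpha=1/137$.
Finally, we do not show that the binding energy stays bounded as
$\Lambda\to\infty$ with $\alpha$ fixed. The exponent $1/5$ is surely not
optimal, but fields with zero modes \cite{LoY} occur in the vacuum with
exponentially small probability, and they limit our method.

\section{Basic Definitions}\label{basic}

We set $\hbar=c=1$. There are $N$ electrons, and $K$ nuclei with charges
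$Z_k\ge0$ at distinct fixed points $R_k$. The Coulomb energy is $\alpha V_c$,
where
\[
V_c=-\sum_{j,k}\frac{Z_k}{|x_j-R_k|}+\sum_{i<j}\frac1{|x_i-x_j|}
+\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}\ .
\]

Let $\cF$ be the Fock space over $L^2(\R^3;\C^3)$, with vacuum $\Omega$. As in
\cite{LL3}, a third polarization is included for convenience. It is not coupled
and does not affect any ground state energy. With $\phi(f)=a(f)+a^*(f)$, the
field energy and the vector potential are
\begin{equation}
H_f=d\Gamma(|k|),\qquad A(x)=\phi(g_x),\qquad
\widehat g_x(k)=\frac{\varphi(k/\Lambda)}{2\pi\sqrt{|k|}}
\Big(I-\frac{k\otimes k}{|k|^2}\Big)e^{-ik\cdot x}\ .
\end{equation}
The three columns of $g_x$ give the components of $A$. The function $\varphi$
is fixed, smooth and radial, with $0\le\varphi\le1$, $\varphi=1$ for
$|k|\le1/2$ and $\varphi=0$ for $|k|\ge1$.

The functions $g_x$ are real in position space. We use the representation of
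$\cF$ as $L^2$ of a Gaussian measure, in which every $\phi(f)$ with real $f$ is
a multiplication operator. Then $A$ is a smooth random vector field, and $\E$
denotes the vacuum expectation. For any continuous $A$ the operator
\[
D=D(A)=\sigma\cdot(p+\sqrt\alpha\,A(x))
\]
is essentially self-adjoint on $C_c^\infty(\R^3;\C^2)$. The Hamiltonian, called
$H''_N$ in \cite{LL}, is
\begin{equation}
H_N=\sum_{j=1}^N\sqrt{D_j^2+m^2}+\alpha V_c+H_f
\qquad\text{on}\quad{\textstyle\bigwedge^N}L^2(\R^3;\C^2)\otimes\cF\ .
\end{equation}
We regard it as a quadratic form on the form domain of $\sum|p_j|+H_f$. The
energy of one free electron is
\begin{equation}\label{Em}
E(m)=\inf\mathrm{spec}\,\big(\sqrt{D^2+m^2}+H_f\big)\ .
\end{equation}
This is one of the two definitions of the physical mass proposed in \cite{LL}.

Three remarks are in order.

(i) We have $\max\{m,E(0)\}\le E(m)\le E(0)+m$. By scaling, $E(0)$ is
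proportional to $\Lambda$. Appendix \ref{size} shows that
$E(0)\ge c\,\alpha\Lambda$ for $\alpha\le1$.

(ii) Both terms in (\ref{Em}) commute with the total momentum $p+d\Gamma(k)$.
A state of bounded total momentum and finite field energy lies in our form
domain.

(iii) Without radiation, the standard bound \cite{He,LY} on the binding energy
per electron for $Z_k\alpha\le\gamma$ is $b(\gamma)m$, where
\[
b(\gamma)=1-\sqrt{1-(\pi\gamma/2)^2}\ .
\]
If some $Z_k\alpha>2/\pi$, trial states with no photons show that $H_N$ is
unbounded below.

Our main result is proved in Section \ref{proof}.

\begin{thm}[Stability of the binding energy]\label{main}
Let $0<\gamma<2/\pi$ and $0<\eps\le1$. There are $\alpha_0>0$ and $c>0$,
depending only on $\gamma$, $\eps$ and $\varphi$, with the following property.
If $\alpha\le\alpha_0$ and all $Z_k\alpha\le\gamma$, then for all $m\ge0$,
$\Lambda>0$, $N$, $K$ and $R_1,\dots,R_K$,
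\begin{equation}\label{mainbound}
H_N\ \ge\ N\Big[E(m)-(b(\gamma)+\eps)\,m-\Lambda\exp(-c\alpha^{-1/5})\Big]
+c\sum_{j=1}^N\max_{i\ne j}\frac1{|x_i-x_j|}\ .
\end{equation}
\end{thm}

The last term is absent for $N=1$. It shows that matter does not shrink with
the cutoff: if $\Lambda\le m\exp(c\alpha^{-1/5})$, then in any state of energy
at most $NE(m)$ the mean inverse distance between neighboring electrons is at
most $3m/c$.

By remark (i), $\Lambda\exp(-c\alpha^{-1/5})\le\eps E(m)$ for small $\alpha$.
This gives the following statement, in which neither the bare mass nor the
cutoff appears explicitly.

\begin{cl}[Stability in terms of the physical mass]\label{phys}
Under the hypotheses of Theorem \ref{main}, with $\alpha_0$ decreased if
necessary, we have for all $m\ge0$ and all $\Lambda>0$
\[
H_N\ \ge\ \Big(\sqrt{1-(\pi\gamma/2)^2}-2\eps\Big)\,N\,E(m)\ .
\]
\end{cl}

\section{Localizing the Kinetic Energy and the Field}\label{local}

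The mass plays no role until Section \ref{proof}, where it will fix the unit of
length. Put $\lambda=\ln(3+\Lambda)$. The letters $C,c$ denote positive
constants that depend only on $\varphi$ and on any subscripts shown. Two large
parameters, $M$ and $L$, will be chosen at the end. We write $o(1)$ for a
number that tends to zero as $\alpha\lambda^5\to0$ when $M$, $L$ and the other
auxiliary parameters are fixed, uniformly in everything else. We assume
$K\ge2$ and set
\begin{gather*}
\delta(x)=\min_k|x-R_k|,\qquad
\rho_k=\tfrac12\min_{l\ne k}|R_k-R_l|,\qquad U=\sum_k\rho_k^{-1},\\
d_j=\min\Big\{1,\ \delta(x_j),\ \min_{i\ne j}|x_i-x_j|\Big\},\qquad
\cI=\sum_j d_j^{-1}.
\end{gather*}
The open balls $B(x_j,d_j/2)$ are disjoint, and so are the $B(R_k,\rho_k)$. By
Kato's inequality, $\cI$ has finite expectation on our form domain.

\subsection{The kinetic energy}

In this subsection $A$ is any continuous classical field. For $t>0$ let
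\[
G_t=(D-it)^{-1},\qquad S_t=t\,\mathrm{Im}\,G_t=\frac{t^2}{D^2+t^2},\qquad
F_{a,b}=\frac2\pi\int_a^b(1-S_t)\,dt=:f_{a,b}(|D|).
\]
Then $F_{0,\infty}=|D|$. Conjugation by a weight $w>0$ changes $D$ by a matrix
of norm $|\nabla w|/w$. This gives the Combes--Thomas estimate \cite{CT}
\begin{equation}\label{CT}
\|wG_tu\|\le\frac2t\|wu\|\qquad\text{if }|\nabla w|\le\frac t2\,w\ .
\end{equation}
This bound and the next lemma hold for $G_t^*$ as well.

\begin{lm}\label{compare}
If $tr\ge1$ and $u$ is supported in $B(z,r/2)$, then
\[
t\,\|(G_t(A)-G_t(A'))u\|\le
C\Big(\frac{\sqrt\alpha}t\sup_{B(z,r)}|A-A'|+e^{-tr/8}\Big)\|u\|\ .
\]
\end{lm}

\begin{proof}
Let $\zeta=1$ on $B(z,3r/4)$ and $\zeta=0$ outside $B(z,r)$, with
$0\le\zeta\le1$ and $|\nabla\zeta|\le4t$. Then
\[
\zeta G_t(A)u-G_t(A')u
=G_t(A')\,\sigma\cdot\big(\sqrt\alpha(A'-A)\zeta-i\nabla\zeta\big)G_t(A)u .
\]
By (\ref{CT}), the norm of $G_t(A)u$ outside $B(z,3r/4)$ is at most
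$2t^{-1}e^{-tr/8}\|u\|$.
\end{proof}

Let $\vartheta$ equal $0$ on $(-\infty,1]$ and $\pi/2$ on $[2,\infty)$, and
interpolate linearly. Let $c_{j,t}$ and $s_{j,t}$ be the cosine and sine of
$\vartheta(td_j/M)$. The kinetic energy that we reserve for the Coulomb
potential is
\begin{equation}\label{T}
\cT=\sum_j\frac2\pi\int_0^\infty c_{j,t}\,(1-S_t^{(j)})\,c_{j,t}\,dt
\ \ge\ \sum_jF^{(j)}_{0,M}\ .
\end{equation}
The superscript names the electron. The inequality holds because $c_{j,t}=1$
for $t\le M$.

Choose smooth real functions $\zeta$ and $\chi$, supported in $[20,40]$ and
$B(0,1/2)$ respectively, with $\int\zeta(s)^2ds/s=\int\chi^2=1$. For
$\xi=(z_j,r_j)_{j=1}^N$ put
\[
\Xi_\xi=\prod_j\zeta(d_j/r_j)\,r_j^{-3/2}\chi\big((x_j-z_j)/r_j\big),
\qquad d\xi=\prod_j dz_j\,dr_j/r_j\ .
\]
Then $\int\Xi_\xi^2\,d\xi=1$. Where $\Xi_\xi\ne0$ we have
$x_j\in B(z_j,r_j/2)$ and $20r_j\le d_j\le40r_j$, and the balls $B(z_j,9r_j)$
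are disjoint.

\begin{lm}[Localization of the electrons]\label{IMS}
For $M\ge2$,
\[
\sum_j|D_j|\ \ge\ \cT+\int\Xi_\xi\sum_jF^{(j)}_{M/r_j,\infty}\,\Xi_\xi\,d\xi
-\frac CM\,\cI\ .
\]
\end{lm}

\begin{proof}
Fix $j$, $t$ and all $x_i$ with $i\ne j$. The $i$-th factor of $\Xi$ is a unit
vector in $L^2(dz_i\,dr_i/r_i)$ whose $x_j$-gradient has norm at most $C/d_i$.
This gradient vanishes unless $i=j$ or $d_i=|x_i-x_j|$. The latter holds for at
most twelve $i$, and for these $d_i\ge d_j$. Hence $W=(c_{j,t},s_{j,t}\Xi)$ is a
real unit vector that depends on $x_j$ in a Lipschitz way, and
\[
|\nabla_jW|\le Cw,\qquad w=(d_j+M/t)^{-1}.
\]
Regard $W$ as an isometry and put $Y=DW-WD=-i\sigma\cdot\nabla_jW$. Since $W$ is
real and normalized, $W^*Y=0$. Commuting $W$ through the resolvent twice gives
\[
W^*G_tW=G_t+G_tY^*G_tYG_t\ .
\]
The weight $w$ is admissible in (\ref{CT}). Therefore
\[
1-S_t\ \ge\ W^*(1-S_t)W-C(td_j+M)^{-2}.
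\]
Integrate over $t$ and sum over $j$. On the support of $\Xi_\xi$ we have
$s_{j,t}=1$ for $t\ge M/r_j$. The terms containing $s_{j,t}\Xi_\xi$ with smaller
$t$ are nonnegative and may be dropped.
\end{proof}

\subsection{The field}

Let $\kappa$ run through $1,2,4,\dots$, and take smooth radial functions with
$\sum\theta_\kappa(k)^2=1$. Here $\theta_1$ is supported in $|k|\le2$. For
$\kappa\ge2$, $\theta_\kappa=\theta(k/\kappa)$ is supported in
$\kappa/2\le|k|\le2\kappa$. Put $\omega_1=|k|$ and, for $\kappa\ge2$,
$\omega_\kappa=\kappa\,\omega_*(k/\kappa)$. The function $\omega_*\ge1/4$ is
smooth and radial, equals $|k|$ for $1/2\le|k|\le2$, and is constant for large
$|k|$.

The isometry $f\mapsto(\theta_\kappa f)_\kappa$ into
$\bigoplus_\kappa L^2(\R^3;\C^3)$ intertwines $|k|$ with
$\omega=\bigoplus\omega_\kappa$. From now on we work in the Fock space over this
larger space, with $H_f=d\Gamma(\omega)$. This only adds uncoupled oscillators,
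so it changes neither $E(m)$ nor the assertion of the theorem. The field is now
a sum of independent fields $A_\kappa(x)=\phi_\kappa(g^\kappa_x)$, with
$g^\kappa=\theta_\kappa g$. At most $C\lambda$ of them are nonzero. For
$\kappa\ge2$ and multi-indices $|n|\le2$,
\begin{equation}\label{gdecay}
|\partial_x^ng_x^\kappa(y)|\le C\kappa^{5/2+|n|}(1+\kappa|x-y|)^{-7}.
\end{equation}

For $\kappa\ge2$ let $n_\kappa(y)=a_\kappa^*(y)a_\kappa(y)$ be the photon
density in position space. For $\kappa=1$ we use instead
$n_1(y)=c\,a_1^*(\nabla g^1_y)\,a_1(\nabla g^1_y)$, summed over components. By
Plancherel's theorem we can choose $c$ so that $\int n_1\le d\Gamma(\omega_1)$.
The part of the field energy that we reserve for error terms is
\begin{equation}
\cB=\sum_\kappa\int w_\kappa n_\kappa\,dy,\qquad
w_\kappa(y)=\min\Big\{\kappa,\frac L{\ell(y)}\Big\},\qquad
\ell(y)=\min_j\,(d_j+|y-x_j|).
\end{equation}
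It depends on the electron positions, and $\cB\le4H_f$.

Given a ball $B(z,r)$ and a number $s\ge\max\{1,2r\}$, we split the field as
follows:
\begin{gather*}
A^<=\sum_{\kappa<s/r}A_\kappa,\qquad A^>=A-A^<,\qquad
A^\loc(x)=\sum_{\kappa\ge s/r}\phi_\kappa(\one_{B(z,2r)}g_x^\kappa),\\
\Delta=\sup_{B(z,r)}|A^<-A^<(z)|+\sup_{B(z,r)}|A^>-A^\loc|\ .
\end{gather*}
On $B(z,r)$ the field $A$ thus differs by at most $\Delta$ from $A^\loc$ plus a
constant. The constant can be huge, but it is a pure gauge.

\begin{lm}[Long waves and distant photons]\label{rest}
Let $V(z,r)=\sum_\kappa\int v_\kappa n_\kappa$, with
$v_\kappa(y)=\kappa(\kappa r)^3(1+\kappa r+\kappa|y-z|)^{-5}$. Then
\begin{equation}\label{Delta}
\Delta\le C_s\sqrt\lambda\,\big(V(z,r)+1/r\big).
\end{equation}
For the second term of $\Delta$ only the $\kappa\ge s/r$ are needed in $V$.
Moreover, if $|z_j-x_j|\le d_j$ and $\Theta^{-1}\le r_j/d_j\le\Theta$ for all
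$j$, then
\begin{equation}\label{sumV}
\sum_jV(z_j,r_j)\le C_\Theta\,\cB\ .
\end{equation}
\end{lm}

\begin{proof}
Let $A'_\kappa$ be the contribution of one $\kappa$ to $A^<-A^<(z)$ or to
$A^>-A^\loc$. By Sobolev's inequality, $\sup|A'_\kappa|^2$ is at most a constant
times the sum, over $|n|\le2$, of the averages of
$|r^{|n|}\partial^nA'_\kappa(x)|^2$ over $x\in B(z,r)$. Each component of
$r^{|n|}\partial^nA_\kappa'(x)$ is a field operator $\phi_\kappa(f)$, and
\[
\phi_\kappa(f)^2\le4a^*_\kappa(f)a_\kappa(f)+2\|f\|^2.
\]
For $\kappa\ge2$, (\ref{gdecay}) gives
\[
|f(y)|\le C_s\,\kappa^{5/2}(\kappa r)(1+\kappa r+\kappa|y-z|)^{-5}.
\]
Here we use the mean value theorem when $\kappa r<s$, and the restriction
$|y-z|\ge2r$ otherwise. Consequently $r\int|f|^2/v_\kappa\le C_s$, and by
Schwarz's inequality
\[
r\,a_\kappa^*(f)a_\kappa(f)\le C_s\int v_\kappa n_\kappa,\qquad
r\|f\|^2\le\frac{C_s}r\,\frac{(\kappa r)^4}{(1+\kappa r)^7}\ .
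\]
These two bounds also hold for $\kappa=1$. Indeed, $r\le s/2$, and the first and
second derivatives of $x\mapsto g^1_x$ are convolutions of $\nabla g^1_x$ with
fixed Schwartz functions. Summing over the $C\lambda$ values of $\kappa$, we get
$r\Delta^2\le C_s\lambda(V+1/r)$. Now use
$\Delta\le r\Delta^2/\sqrt\lambda+\sqrt\lambda/r$.

For $y'\in B(x_j,d_j/2)$ we have $\ell(y)+|y-y'|\le2(d_j+|y-x_j|)$. As these
balls are disjoint, the sum over $j$ of the functions $v_\kappa(y)$ is at most
\[
C_\Theta\kappa^4\int(1+\kappa\ell(y)+\kappa|y-y'|)^{-5}dy'
\le C_\Theta\,\kappa\,(1+\kappa\ell(y))^{-2}\le C_\Theta w_\kappa(y).\qedhere
\]
\end{proof}

\section{Extracting the Self-Energies}\label{self}

We first show that the short-distance part of the one-electron problem already
contains the whole self-energy. Put $\bar\Lambda=3+\Lambda$ and
$\bar M=(M\bar\Lambda)^5$, so that $\ln\bar M\le C_M\lambda$.

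\begin{lm}[One electron]\label{oneel}
Let $r\le1$, and let $A^>$, $H^>$ and $\cN$ be the field, the field energy and
the photon number of the components $\kappa\ge L/r$. For large $M$ and $L$,
\[
h:=F_{M/r,\bar M/r}(A^>)+H^>\ \ge\ E(0)-\frac{C/M+o(1)}r+\frac L{8r}\,\cN\ .
\]
\end{lm}

\begin{proof}
Rescale so that $r=1$; the cutoff does not increase. Write $F=F_{M,\bar M}$,
$f=f_{M,\bar M}$, $E=\inf\mathrm{spec}\,h$ and $\eta=(\alpha\lambda^3)^{1/2}$.
Note that $\lambda\eta=o(1)$. A trial state without photons gives
$E\le C\bar\Lambda$.

{\it Step 1: There are few photons.} We use the pull-through formula \cite{Fr}.
Regard $a$ as a map into the tensor product of the one-photon space with the
Hilbert space, so that $\|a\psi\|^2=(\psi,\cN\psi)$. We have
\begin{equation}\label{comm}
[a,G_t]=-\sqrt\alpha\,G_t\,(\sigma\cdot g_x)\,G_t
\end{equation}
and $\|\omega^{-1}g_x^\kappa\|\le C$ for $\kappa\geq L$. Hence
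$\|\omega^{-1}[a,F]\|\le C\sqrt{\alpha\lambda}\,\ln\bar M\le C_M\eta$.

The operator $h'=h-L\cN/8$ has photon energy $\omega'=\omega-L/8\ge\omega/2$.
Let $E'$ be the bottom of its spectrum, and take unit vectors $\psi_n$ in the
spectral subspaces $h'\le E'+1/n$. Then
\[
(h'-E'+\omega')\,a\psi_n=a\,(h'-E')\psi_n-[a,F]\psi_n\ .
\]
The first term on the right tends to zero, since $\cN\le8h'/L$. So
$\limsup(\psi_n,\cN\psi_n)\le C_M\eta^2$, and $E\le E'+C_M\eta^2L/8$. In other
words,
\begin{equation}\label{few}
h\ \ge\ E+\frac L8\,(\cN-C_M\eta^2).
\end{equation}
It remains to prove that $E(0)\le E+C/M+o(1)$.

{\it Step 2: The electron is almost at rest.} Since $h$ commutes with the total
momentum, for each $\tau>0$ there is a unit vector $\psi$ with
$(\psi,h\psi)\le E+\tau$ whose total momentum lies in some ball $B(P,\tau)$. We
take $\tau$ so small that all errors due to it are at most $\eta^2$. Let
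$u\otimes\Omega$ be the vacuum component of $\psi$; then $\widehat u$ is
supported in $B(P,\tau)$. By (\ref{few}), $\|\psi-u\otimes\Omega\|\le C_M\eta$.
With $G_t^0=G_t(0)$, Theorem \ref{vacthm}(a) now gives
\begin{equation}\label{free}
t\,\|G_t\psi-G_t^0u\otimes\Omega\|\le C_M\eta\qquad(t\ge1/M),
\end{equation}
and likewise for $G_t^*$. In particular
$(\psi,F\psi)\ge f(|P|)-o(1)\bar M$. Since $f(\bar M/2)\ge c\bar M$ and
$E\le C\bar\Lambda$, we have $|P|\le\bar M/2$.

The function $q\mapsto(e^{iq\cdot x}\psi,h\,e^{iq\cdot x}\psi)$ is at least $E$,
is at most $E+\tau$ at $q=0$, and has second derivatives bounded by $C/M$. Its
gradient at zero,
\[
-\frac2\pi\int_M^{\bar M}t\,\mathrm{Im}\,\nabla_q\big(\psi,(D+\sigma\cdot q-it)^{-1}\psi\big)\Big|_{q=0}dt
=\frac2\pi\int_M^{\bar M}t\,\mathrm{Im}\,(G_t^*\psi,\sigma G_t\psi)\,dt,
\]
is therefore $O(\sqrt\tau)$. By (\ref{free}) this gradient differs from its free
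counterpart $(u,f'(|p|)\,p|p|^{-1}u)$ by at most $C_M\eta\ln\bar M=o(1)$. Thus
$f'(|P|)=o(1)$. On the other hand, for $0\le x\le\bar M/2$,
\[
f'(x)=\frac4\pi\int_M^{\bar M}\frac{xt^2\,dt}{(x^2+t^2)^2}\ge c\min\{x/M,1\}.
\]
So $|P|=o(1)$, and (\ref{free}) gives $(\psi,F_{1/M,M}\psi)=o(1)$.

{\it Step 3: Restoring the long waves.} Put the components $\kappa<L$ in their
vacuum, and call the resulting state $\psi$ again. Since
$\E|A^<(x)|^2\le CL^2$, the resolvent identity gives
$\|(G_t(A)-G_t(A^>))\psi\|\le C\sqrt\alpha\,L/t^2$. Replacing $A^>$ by $A$ thus
changes $(\psi,F_{1/M,\bar M}\psi)$ by $o(1)$. As $F_{0,1/M}\le1/M$,
\begin{equation}\label{step3}
\big(\psi,(F_{0,\bar M}(A)+H_f)\psi\big)\le E+1/M+o(1)\le C\bar\Lambda\ .
\end{equation}

{\it Step 4: Restoring the high energies.} Let $M'=(M\bar\Lambda)^2$ and
$\psi'=M'G_{M'}(A)\psi$. The spectral theorem gives
\[
|D|\,S_{M'}\le F_{0,\bar M}+M'^2/\bar M,\qquad
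1-S_{M'}\le\frac\pi{2M'}F_{0,\bar M}\ .
\]
The first inequality bounds $(\psi',|D|\psi')$. The second gives
$\|\psi'\|^2\ge1-C\bar\Lambda/M'$. By (\ref{comm}),
$\|H_f^{1/2}\psi'\|\le\|H_f^{1/2}\psi\|+C\bar\Lambda^{3/2}/M'$. By remark (ii),
$\psi'/\|\psi'\|$ is an admissible trial state for $E(0)$. Its energy exceeds
the left side of (\ref{step3}) by at most
$C\bar\Lambda^2/M'+CM'^2/\bar M\le C/M$.
\end{proof}

The next theorem is the central estimate. Its point is that $\cT$ and $NE(0)$
both appear with coefficient one.

\begin{thm}[Subtraction of the self-energies]\label{subtract}
For large $M$ and $L$,
\[
\sum_j|D_j|+H_f\ \ge\ NE(0)+\cT+(c-o(1))\,\cB-\Big(\frac CM+o(1)\Big)\cI\ ,
\]
where $c$ and $C$ do not depend on $M$ or $L$.
\end{thm}

\begin{proof}
We apply Lemma \ref{IMS}. The functions $\Xi_\xi$ commute with $H_f$, $\cB$ and
$\cI$. It therefore suffices to fix $\xi$ and to prove, for states supported
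where $\Xi_\xi\ne0$, that
\begin{equation}\label{fixed}
\sum_jT_j(A)+H_f\ge NE(0)+(c-o(1))\cB-\sum_j\frac{C/M+o(1)}{r_j},
\qquad T_j=F^{(j)}_{M/r_j,\bar M/r_j}.
\end{equation}

Split the field in $B(z_j,r_j)$ with $s=L$, and put $q_j=A_j^<(z_j)$. By Lemma
\ref{compare}, replacing $T_j(A)$ by $T_j(A_j^\loc+q_j)$ costs at most
$C\sqrt\alpha\,\Delta_j\ln\bar M+Ce^{-M/8}/r_j$. By Lemma \ref{rest} the sum of
these errors is of the form allowed in (\ref{fixed}).

Next we give each electron its own photons, by the Fock space localization used
in \cite{DG,GLL}. Put $J_{j,\kappa}(y)=\sin\vartheta(4-|y-z_j|/r_j)$ if
$\kappa\ge L/r_j$, and $J_{j,\kappa}=0$ otherwise. In the first case
$J_{j,\kappa}$ equals $1$ on $B(z_j,2r_j)$ and vanishes outside $B(z_j,3r_j)$.
Let $J_{0,\kappa}=(1-\sum_jJ_{j,\kappa}^2)^{1/2}$. The unit vectors
$J_\kappa=(J_{0,\kappa},\dots,J_{N,\kappa})$ define an isometry $J$ of one-photon
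spaces. This induces an isometry $\Gamma(J)$ into
$\cF_0\otimes\cF_1\otimes\dots\otimes\cF_N$. Here $\cF_0$ is a copy of the Fock
space, and $\cF_j$ contains only the components $\kappa\ge L/r_j$. Let
$H^{(j)}$ and $\cN_j$ be the field energy and photon number of $\cF_j$.

On $B(z_j,3r_j)$ we have $r_j\le\ell\le Cr_j$, so
$|\nabla J_\kappa|\le Cw_\kappa/L$. The function $L/w_\kappa$ is $1$-Lipschitz
and $|J_\kappa|=1$. Hence
\[
|J_\kappa(y)-J_\kappa(y')|\le C|y-y'|\,w_\kappa(y)/L\qquad\text{for all }y,y'.
\]
For $\kappa\ge2$, the kernel of $J_\kappa^*\omega_\kappa J_\kappa-\omega_\kappa$
is the kernel of $\omega_\kappa$ times $-\frac12|J_\kappa(y)-J_\kappa(y')|^2$.
Off the diagonal, the kernel of $\omega_\kappa$ is $\kappa^4$ times a fixed
Schwartz function of $\kappa(y-y')$. Schwarz's inequality gives
\[
J_\kappa^*\omega_\kappa J_\kappa-\omega_\kappa\le C\kappa^{-1}(w_\kappa/L)^2
\le Cw_\kappa/L^2.
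\]
The component $\kappa=1$ is untouched. Thus
\begin{equation}\label{photonIMS}
H_f\ \ge\ \Gamma(J)^*\sum_{j=0}^NH^{(j)}\,\Gamma(J)-CL^{-2}\cB\ .
\end{equation}

We have $\Gamma(J)\phi(f)=\phi(Jf)\Gamma(J)$. So $A_j^\loc$ becomes the field
$A^\loc$ of $\cF_j$. The vector $q_j$ involves only components $\kappa<L/r_j$,
and it becomes a multiplication operator that does not act on $\cF_j$.

In $\cF_j$ we replace $A^\loc$ by the full field $A^>$ of $\cF_j$. Since
$v_\kappa\le1/r_j$, Lemmas \ref{compare} and \ref{rest} bound the cost by
$o(1)(\cN_j+1)/r_j+Ce^{-M/8}/r_j$. For each value of $q_j$, a gauge
transformation in $x_j$ removes $q_j$ and commutes with $H^{(j)}$ and $\cN_j$.
Lemma \ref{oneel} therefore gives
\[
T_j(A^>+q_j)+H^{(j)}\ \ge\ E(0)-\frac{C/M+o(1)}{r_j}+\frac L{8r_j}\cN_j\ .
\]
Add these $N$ inequalities. After the errors $o(1)\cN_j/r_j$ are absorbed, there
remains
\[
\Gamma(J)^*\Big(H^{(0)}+\sum_{j\ge1}\frac{L\,\cN_j}{16r_j}\Big)\Gamma(J)
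\ge\int n_1+\sum_{\kappa\ge2}\int\Big(\frac\kappa4J_{0,\kappa}^2
+\sum_{j\ge1}\frac{L\,J_{j,\kappa}^2}{16r_j}\Big)n_\kappa\ge\frac\cB{16}\ .
\]
For large $L$ this dominates the error in (\ref{photonIMS}), and (\ref{fixed})
follows.
\end{proof}

\section{Bounding the Coulomb Potential by the Remaining Kinetic
Energy}\label{coul}

Because of zero modes, $\cT$ does not control the Coulomb potential for every
field $A$. We measure the failure by
\[
\beta_t(x;A)=\inf_{q\in\R^3}\big\|(S_t(A)-S_t(q))\one_{B(x,2/t)}\big\|\le1,
\qquad
\cR=\sum_j\int_0^{2M/d_j}\beta_t(x_j;A)\,dt\ ,
\]
where $q$ stands for a constant field. Adding a constant to $A$ does not change
$\beta_t$.

\begin{lm}[Bad fields cost field energy]\label{bad}
Given $M$ and $0<\tau\le1$, we have for all sufficiently large $L$
\[
\cR\le(2\tau+o(1))(\cI+\cB).
\]
\end{lm}

\begin{proof}
Fix the electron positions. The range $t\le\tau/d_j$ contributes at most
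$\tau\cI$. Let $t\ge\tau/d_j$, and split the field in the ball
$B(x_j,\Theta d_j)$ with $s=\Theta L$, where $\Theta\ge4/\tau$. With
$V_j=V(x_j,\Theta d_j)$, Lemmas \ref{compare} and \ref{rest} give
\begin{equation}\label{betas}
|\beta_t(x_j;A)-\beta_t(x_j;A^\loc)|\le Ce^{-\tau\Theta/8}+o(1)(1+d_jV_j).
\end{equation}
Take the vacuum expectation and use Theorem \ref{vacthm}(b). This shows that
$\beta^\loc:=\beta_t(x_j;A^\loc)$ satisfies
$\E\beta^\loc\le Ce^{-\tau\Theta/8}+o(1)$.

The operator $\beta^\loc$ acts only on the photons with $\kappa\ge L/d_j$ in
$B(x_j,2\Theta d_j)$. Let $\cN_j^\loc$ be their number, and let $\Pi$ project
onto their vacuum. Since $0\le\beta^\loc\le1$,
\begin{equation}\label{betaloc}
\beta^\loc\le2\Pi\beta^\loc\Pi+2(1-\Pi)\le2\,\E\beta^\loc+2\cN_j^\loc .
\end{equation}
A photon of type $\kappa$ at $y$ is counted in $\cN_j^\loc$ only if
$d_j\ge c_\Theta L/w_\kappa(y)$. Because the balls $B(x_j,d_j/2)$ are disjoint,
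it is counted by at most $C_\Theta$ indices $j$ in each dyadic range of $d_j$.
Therefore $\sum_j\cN_j^\loc/d_j\le C_\Theta\cB/L$. Together with (\ref{sumV}),
(\ref{betas}) and (\ref{betaloc}), this gives
\[
\cR\le\big(\tau+CMe^{-\tau\Theta/8}+o(1)\big)\cI+\big(C_\Theta M/L+o(1)\big)\cB .
\]
Choose first $\Theta$ and then $L$.
\end{proof}

In the rest of this section $A$ is a fixed classical field. The kernel of
$S_t(q)$ is a phase times $Y_t(x-y)$, where $Y_t(x)=t^2e^{-t|x|}/4\pi|x|$. Note
that $\int Y_t=1$ and $\int Y_t^2=t^3/8\pi$.

Tile $\R^3$ by cubes $Q$ of side $1/t$. Let
$\beta_Q=\inf_q\|(S_t-S_t(q))\one_Q\|$, so that $\beta_Q\le\beta_t(x;A)$ for
$x\in Q$. Choose $q_Q$ that realizes the infimum up to a factor $2$, and put
$\widetilde S_t=\sum_QS_t(q_Q)\one_Q$. This operator has a scalar kernel, and
\begin{equation}\label{tilde}
|\widetilde S_t(x,y)|\le Y_t(x-y),\qquad
\|(S_t-\widetilde S_t)u\|^2\le C\int\beta_t(x;A)|u(x)|^2dx\ .
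\end{equation}
To see the second bound, let $u_Q=(S_t-S_t(q_Q))\one_Qu$ and
$e_Q=\exp(t\,\mathrm{dist}(\cdot,Q)/2)$. Then
$|\sum u_Q|^2\le C\sum e_Q|u_Q|^2$. By (\ref{CT}),
$\int e_Q|u_Q|^2\le\|u_Q\|\,\|e_Qu_Q\|\le C\beta_Q\|\one_Qu\|^2$.

For an $N$-electron function $\Psi$ write $\langle X\rangle=(\Psi,X\Psi)$ and
$u=u_{j,t}=c_{j,t}\Psi$. The operators $S_t$ and $\widetilde S_t$ will act on
$x_j$. Since $c_{j,t}=0$ for $t\ge2M/d_j$,
\begin{equation}\label{sums}
\sum_j\int_0^\infty\|u\|^2dt\le2M\langle\cI\rangle,\qquad
\sum_j\int_0^\infty\|(S_t-\widetilde S_t)u\|^2dt\le C\langle\cR\rangle .
\end{equation}

The next lemma is a version, for $\cT$, of the nearest-neighbor inequality of
\cite{LY}. It is the only place where the Pauli principle is used.

\begin{lm}[Exclusion]\label{pauli}
For large $M$ we have $c\,\cI\le\cT+\cR+U+N$ on antisymmetric states.
\end{lm}

\begin{proof}
Let $\|\Psi\|=1$. Let $\tau$ be a small constant, and $M\ge2/\tau$. Let
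$\one_{j,t}$ be the characteristic function of $\{d_j<\tau/t\}$. Then
\[
\tau\langle\cI\rangle-N\le\sum_j\int_1^\infty\|\one_{j,t}\Psi\|^2dt\ .
\]
Split $\widetilde S_t=S^{\rm near}+S^{\rm far}$ according to whether
$|x-y|<1/(\tau t)$ or not. We have $c_{j,t}=1$ whenever $x_j$ is within
$1/(\tau t)$ of the set $\{d_j<\tau/t\}$. Hence
\[
\one_{j,t}\Psi=\one_{j,t}\big[(1-S_t)u+(S_t-\widetilde S_t)u+S^{\rm far}u
+S^{\rm near}\Psi\big].
\]
We bound $\sum_j\int_1^\infty\|\cdot\|^2dt$ for each of the four terms.

The first two give at most $C\langle\cT+\cR\rangle$, by $(1-S_t)^2\le1-S_t$ and
(\ref{sums}).

In the third, a point $y$ contributes only to points $x$ with
$t|x-y|\ge\max\{1/\tau,\ td_j(y)-1\}$. By Schwarz's inequality
$\|\one_{j,t}S^{\rm far}u\|^2\le Ce^{-1/(4\tau)}\langle e^{-td_j/4}\rangle$. This
gives $Ce^{-1/(4\tau)}\langle\cI\rangle$.

For the fourth, note that for $t\ge1$ the condition $d_j<\tau/t$ places electron
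$j$ at a point $x$ within $\tau/t$ of some other particle $X$. Here $X$ is a
nucleus $R_k$ or an electron $x_i$. Fix $X$ and $x$, and let
$f=\overline{S^{\rm near}(x,\cdot)}$. The sum over the electrons $j$ other than
$X$ of $\|\int\bar f(x_j)\Psi\,dx_j\|^2$ is the expectation of
$\sum_j|f\rangle\langle f|_j$. By antisymmetry this operator has norm at most
$2\|f\|^2\le t^3$. It vanishes unless one of these electrons is within
$2/(\tau t)$ of $X$.

Let $r_X$ be the distance from $X$ to the nearest electron other than $X$.
Integrating over $x$ and $t$, we find that the fourth term gives at most
\[
C\tau^3\sum_X\int_0^\infty\big\langle\one(r_X<2/(\tau t))\big\rangle\,dt
=2C\tau^2\Big\langle\sum_Xr_X^{-1}\Big\rangle
\le2C\tau^2\big(2\langle\cI\rangle+U\big).
\]
In the last step we used that an electron lies in at most one of the balls
$B(R_k,\rho_k)$.

For small $\tau$ the multiples of $\langle\cI\rangle$ on the right add up to
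less than $\tau\langle\cI\rangle/2$.
\end{proof}

\begin{lm}[Uncertainty principle with the sharp constant]\label{hardy}
For $0<\tau\le1$,
\[
\frac2\pi\sum_j\frac1{\delta(x_j)}\ \le\ \cT+C\Big(\tau+\frac1M\Big)\cI
+CM^2\cR+C\tau^{-3}U\ .
\]
\end{lm}

\begin{proof}
As in \cite{LY}, we compare with a positive function. Let
$h_0(x)=\varphi(x)/|x|$, and put
\[
h(x)=1+\sum_kh_0\big((x-R_k)/\rho_k\big),\qquad
\widetilde\delta(x)=\min_k\,(\rho_k+|x-R_k|).
\]
By (\ref{tilde}) and Schwarz's inequality,
$|(u,\widetilde S_tu)|\le(u,h^{-1}(Y_t*h)u)$. Also
$|(u,(S_t-\widetilde S_t)u)|\le M^{-2}\|u\|^2+M^2\|(S_t-\widetilde S_t)u\|^2$.
With (\ref{sums}) we obtain
\begin{equation}\label{schur}
\cT\ \ge\ \sum_j\frac2\pi\int_0^\infty c_{j,t}^2\,\frac{h-Y_t*h}h(x_j)\,dt
-\frac CM\cI-CM^2\cR\ .
\end{equation}

We have $|\nabla^nh|\le Ch/\delta^n$ for $n=1,2$, and $h>0$. Hence, for all $y$,
\[
h(y)\ge h(x)+\nabla h(x)\cdot(y-x)-Ch(x)|y-x|^2/\delta(x)^2 .
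\]
It follows that $h-Y_t*h\le Ch/(t\delta)^2$. Since $\delta(x_j)\ge d_j$,
replacing $c_{j,t}^2$ by $1$ in (\ref{schur}) costs at most $C\cI/M$. The $j$-th
term then becomes $(|p|h)(x_j)/h(x_j)$.

Now $|p|\,|x|^{-1}=\frac2\pi|x|^{-2}$, and the kernel of $|p|$ off the diagonal
is $-\pi^{-2}|x-y|^{-4}$. So $|p|h_0\ge\frac2\pi h_0/|x|-C(1+|x|)^{-4}$, and
\[
\frac{|p|h}h\ \ge\ \frac2{\pi\delta}\Big(1-\frac1h\Big)
-C\sum_k\frac{\rho_k^3}{(\rho_k+|x-R_k|)^4}
\ \ge\ \frac2{\pi\delta}-\frac C{\widetilde\delta}\ .
\]
Here we used $\delta h\ge\widetilde\delta/3$. We also used that the balls
$B(R_k,\rho_k)$ are disjoint, so that the sum is at most
$C\int(\widetilde\delta(x)+|x-y|)^{-4}dy$.

It remains to bound $\sum_j1/\widetilde\delta(x_j)$. The electrons with
$d_j\le\tau\widetilde\delta(x_j)$ contribute at most $\tau\cI$. For the others,
the balls $B(x_j,\tau\widetilde\delta(x_j)/2)$ are disjoint. Since
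$\widetilde\delta$ is $1$-Lipschitz, they contribute at most
$C\tau^{-3}\int\widetilde\delta^{-4}\le C\tau^{-3}U$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Since $V_c$ is affine in each $Z_k$, we may assume that each $Z_k$ is either $0$
or $Z=\gamma/\alpha$ (cf.\ \cite{DL}). Nuclei of charge zero are discarded. If
fewer than two remain, we add nuclei and let them recede to infinity.

The electrostatic inequality of \cite{LY}, in the form recalled in the proof of
Theorem 3.1 of \cite{LL}, implies
\begin{equation}\label{LYineq}
V_c\ \ge\ -(\sqrt Z+2)^2\sum_j\frac1{\delta(x_j)}+\frac{Z^2}8\,U\ .
\end{equation}

Suppose first that $m>0$, and choose the unit of length so that $m=4/\eps$. Pick
$\nu\in(\pi\gamma/2,1)$ with $\sqrt{1-\nu^2}\ge1-b(\gamma)-\eps/2$, and put
$\mu=(\nu-\pi\gamma/2)/2$. For small $\alpha$ we have
$\alpha(\sqrt Z+2)^2\le\frac2\pi(\nu-\mu)$.

For large $M$ and all $x\ge0$,
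\begin{equation}\label{scalar}
\sqrt{x^2+m^2}\ \ge\ \sqrt{1-\nu^2}\,m-1+x-(1-\nu)f_{0,M}(x).
\end{equation}
Indeed, let $x_0=2m/(1-\nu)$ and take $M$ so large that $f_{0,M}(x)\ge x-1$ on
$[0,x_0]$. On that interval the right side is at most
$\sqrt{1-\nu^2}\,m+\nu x$, and Schwarz's inequality applies. For $x\ge x_0$ the
right side is at most $x$, because $f_{0,M}$ is increasing.

Combining (\ref{T}), (\ref{LYineq}), (\ref{scalar}) and Theorem \ref{subtract},
we get
\begin{multline*}
H_N\ge N\big(E(0)+\sqrt{1-\nu^2}\,m-1\big)
+(\nu-\mu)\Big(\cT-\frac2\pi\sum_j\frac1{\delta(x_j)}\Big)+\mu\cT\\
+\frac{\gamma^2}{8\alpha}U+(c-o(1))\cB-\Big(\frac CM+o(1)\Big)\cI .
\end{multline*}
Apply Lemma \ref{hardy} to the second term and Lemma \ref{pauli} to the third.
The result is
\begin{multline}\label{total}
H_N\ge N\big(E(0)+\sqrt{1-\nu^2}\,m-2\big)
+\Big(c\mu-C\tau-\frac CM-o(1)\Big)\cI\\
+(c-o(1))\cB-CM^2\cR+\Big(\frac{\gamma^2}{8\alpha}-C\tau^{-3}\Big)U .
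\end{multline}

\subsection{Choice of the Parameters}

First choose $\tau$ and $M$ so that $C\tau+C/M\le c\mu/4$. Next choose $L$, by
Lemma \ref{bad}, so that $CM^2\cR\le(c\mu/4+o(1))(\cI+\cB)$. Finally take
$\alpha\lambda^5$ small. The coefficients of $\cB$ and $U$ are then nonnegative,
and that of $\cI$ is at least $c\mu/4$. Since $E(0)\ge E(m)-m$ and $2=\eps m/2$,
(\ref{total}) becomes
\begin{equation}\label{done}
H_N\ \ge\ N\big[E(m)-(b(\gamma)+\eps)m\big]+\frac{c\mu}4\,\cI\ .
\end{equation}

In arbitrary units, our only condition is that
$\alpha\ln^5(3+4\Lambda/(\eps m))$ be smaller than a constant depending on
$\gamma$, $\eps$ and $\varphi$. For suitable $c'$ and $\alpha_0$ this holds
whenever $\alpha\le\alpha_0$ and $m\ge m_*:=\Lambda\exp(-2c'\alpha^{-1/5})$.

If $0\le m<m_*$, raising the mass to $m_*$ increases $H_N$ by at most $Nm_*$ and
does not decrease $E(m)$. So (\ref{done}) holds with $E(m)-3m_*$ in the bracket.
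For small $\alpha$ we have $3m_*\le\Lambda\exp(-c'\alpha^{-1/5})$. This proves
(\ref{mainbound}) in all cases.\qed

\appendix
\section{Appendix: The Dirac Operator in the Vacuum Field}\label{vac}

In this appendix $A$ is a centered stationary Gaussian vector field. We assume
that its law is invariant under $O(3)$, and that its spectral density is at most
$|k|^{-1}\one(|k|\le\Lambda)$. The fields $A$ and $A^>$ used above have these
properties in the vacuum. Recall that $G_t^0=(\sigma\cdot p-it)^{-1}$.

\begin{thm}[The vacuum is transparent]\label{vacthm}
Let $\lambda_t=\ln(3+\Lambda/t)$. If $\alpha\lambda_t^4\le c$, then
\begin{align*}
\mathrm{(a)}&\quad\E\,\|t(G_t-G_t^0)u\|^2\le C\alpha\lambda_t\|u\|^2
\quad\text{for all }u\in L^2(\R^3;\C^2),\\
\mathrm{(b)}&\quad\E\,\|t(G_t-G_t^0)\one_{B(x,2/t)}\|\le C\sqrt\alpha\,\lambda_t^{3/2}
\quad\text{for all }x\in\R^3.
\end{align*}
The same bounds hold with $G_t^*$ and $G_t^{0*}$ in place of $G_t$ and $G_t^0$.
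\end{thm}

The proof combines Pisier's Gaussian interpolation \cite{Pi} with a
non-commutative Khintchine inequality. Tools of this kind have been applied to
the resolvent of the Anderson model; see \cite{Her}. We use the following form
\cite[Theorem 1.5]{Tr}. If $X$ is a centered Gaussian $n_1\times n_2$ matrix and
$v=\max\{\|\E X^*X\|,\|\E XX^*\|\}$, then
\begin{equation}\label{tropp}
\Prob(\|X\|\ge x)\le(n_1+n_2)\exp(-x^2/(2v)).
\end{equation}

\begin{proof}
By scaling it suffices to prove the theorem for $t=1$. We may enlarge $\Lambda$,
so we assume it exceeds a large constant, and write $\lambda=\ln\Lambda$. The
inversion $x\to-x$ turns $D$ into minus an operator with the same law. This
reduces the statements about adjoints to the others.

We descend to $t=1$ through dyadic values $t\le2\Lambda$. Write $G=G_t$ and
$\bar G=\E G$. Note that $\|Gu\|=\|G^*u\|\le\|u\|$.

Let $\|A\|_*=\sup_x|A(x)|/(1+|x|^2)$. Sobolev's inequality on unit cubes gives
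$\E\|A\|_*^2\le C\Lambda^6$. Since $A$ is Gaussian,
$\Prob(\|A\|_*>x)\le2\exp(-cx^2/\Lambda^6)$. Call $A$ {\it good at $t$} if
$\|A\|_*\le\Lambda^4$ and
\begin{equation}\label{good}
\|G_t\one_{B(y,r)}\|\le48\,r\qquad\text{for all }|y|\le2\Lambda,\ r\ge1/\Lambda .
\end{equation}
Let $p_t$ be the probability that $A$ is not good at $t$. For $t\ge\Lambda$,
(\ref{good}) is automatic and $p_t\le2e^{-c\Lambda^2}$. In Steps 2 and 3 we
assume that $p_t\le\Lambda^{-20}$.

{\it Step 1: Two general inequalities.} Let $A'$ be an independent copy of $A$,
with expectation $\E'$. At each $\theta$, the field $A\cos\theta+A'\sin\theta$
and its $\theta$-derivative are again independent copies of $A$. Integrate the
derivative of the resolvent over $0\le\theta\le\pi/2$ and use Jensen's
inequality. For convex increasing $\Phi$ this gives
\begin{equation}\label{pisier}
\E\,\Phi\big(\|(G-\bar G)\chi\|\big)\le
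\E\E'\,\Phi\Big(\frac\pi2\sqrt\alpha\,\|G\,\sigma\cdot A'\,G\chi\|\Big).
\end{equation}
Here $\chi$ is the characteristic function of a ball, or a vector of compact
support. The differentiation is justified by (\ref{CT}).

Next, for a bounded operator $T$ and an exponentially decaying vector $v$,
\begin{equation}\label{balls}
\E'\|T\,\sigma\cdot A'\,v\|^2\le C\int_{1/\Lambda}^\infty\frac{dr}{r^6}\int dy\,
\|T\one_{B(y,r)}\|^2\,\|\one_{B(y,r)}v\|^2 .
\end{equation}
This is a decomposition into balls in the manner of \cite{FL}. For
$|k|\le\Lambda$ we have
$\int_{1/\Lambda}^\infty|\widehat{\one}_{B(0,1)}(rk)|^2dr\ge c/|k|$. By
Plancherel's theorem, therefore,
\[
\E'\Big|\int A'\cdot f\Big|^2\le C\int_{1/\Lambda}^\infty\frac{dr}{r^6}\int dy\,
\Big|\int_{B(y,r)}f\,\Big|^2 .
\]
Apply this to $f=(T^*e_n)^\dagger\sigma v$ and sum over an orthonormal basis
$e_n$.

{\it Step 2: The averaged resolvent.} Use (\ref{pisier}) with $\Phi(x)=x^2$, and
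(\ref{balls}) with $T=G$ and $v=Gu$. The balls for which
$\|G\one_{B(y,r)}\|\le48r$ contribute at most
\[
C\int_{1/\Lambda}^\infty r^{-3}\min\{r^2,1\}\,dr\ \E\|Gu\|^2\le C\lambda\,\E\|Gu\|^2 .
\]
A given ball violates this bound only if $r\le1$, and by stationarity with
probability at most $p_t$. For such balls (\ref{CT}) gives
$\|\one_{B(y,r)}Gu\|^2\le C\int e^{-|x-y|}|u(x)|^2dx$. Hence, for all $u$ by
density,
\begin{equation}\label{var}
\E\|(G-\bar G)u\|^2\le C\alpha\big(\lambda\,\E\|Gu\|^2+\Lambda^{-15}\|u\|^2\big).
\end{equation}

Suppose $\widehat u$ is supported in $|P|\le\Lambda^2$. From
$\|u\|^2=\E((D+it)u,Gu)$ we get $\E\|Gu\|^2\ge c\Lambda^{-4}\|u\|^2$. Since
$\E\|Gu\|^2=\|\bar Gu\|^2+\E\|(G-\bar G)u\|^2$, (\ref{var}) gives
\begin{equation}\label{relvar}
\E\|(G-\bar G)u\|^2\le C\alpha\lambda\|\bar Gu\|^2,\qquad
\|\bar Gu\|\ge c\Lambda^{-2}\|u\| .
\end{equation}
The same holds for $G^*$.

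By stationarity, $\bar G$ is multiplication by a $2\times2$ matrix $\bar G(P)$ in
Fourier space. Conjugating with $e^{iq\cdot x}$ shows that this matrix is
smooth, and that $-\partial_i\bar G(P)$ is the multiplier of
\[
\E\,G\sigma_iG=\bar G\sigma_i\bar G+\E\,(G-\bar G)\sigma_i(G-\bar G).
\]
By (\ref{relvar}), $\bar G(P)$ is invertible for $|P|\le\Lambda^2$, and there
\begin{equation}\label{deriv}
\|\partial_i(\bar G(P)^{-1})-\sigma_i\|\le C\alpha\lambda .
\end{equation}

Rotation invariance makes $\bar G(0)$ a scalar, and inversion gives
$\bar G(0)^*=-\bar G(0)$. So $\bar G(0)=i\varrho$ with $\varrho$ real and
nonzero. From $\mathrm{Im}\,G=tG^*G$ and (\ref{relvar}) we obtain
$\varrho^2\le\varrho/t\le(1+C\alpha\lambda)\varrho^2$. Thus
$\bar G(0)^{-1}=-it(1+O(\alpha\lambda))$. Integrating (\ref{deriv}) yields
\begin{equation}\label{mean}
\|\bar G(P)-G^0_t(P)\|\le C\alpha\lambda\,(P^2+t^2)^{-1/2}
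\end{equation}
for $|P|\le\Lambda^2$. For $|P|>\Lambda^2$ the same bound follows from
\[
\bar G-G_t^0=\alpha\,G_t^0\,\E[\sigma\cdot A\,G\,\sigma\cdot A]\,G_t^0 ,
\]
since the middle factor has norm at most $C\Lambda^2$. In particular
$\|\bar G(P)\|\le2/|P|$, and Hardy's inequality gives
\begin{equation}\label{meanhardy}
\|\bar G\one_{B(y,s)}\|\le4s .
\end{equation}

{\it Step 3: Fluctuations in norm.} Let $\chi=\one_{B(0,s)}$ with
$1/\Lambda\le s\le4$, let $\chi'=\one_{B(0,\Lambda)}$, and put
$X=\frac\pi2\sqrt\alpha\,G\,\sigma\cdot A'\,G\chi$. By (\ref{CT}),
$\|X\|\le C\sqrt\alpha\,\|A'\|_*$ for every $A$.

Now fix a good $A$. Then $|A|\le C\Lambda^6$ on $B(0,2\Lambda)$, so $G$ and
$G^*$ map $L^2$ into $H^1(B(0,\Lambda))$ with norm at most $C\Lambda^6$. Hence
there are orthogonal projections $\Pi,\Pi'$ of rank at most $\Lambda^C$, not
depending on $A'$, with
\[
\|(1-\Pi)G\chi'\|+\|\chi'G\chi(1-\Pi')\|\le\Lambda^{-10}.
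\]
The Gaussian matrix
$X'=\frac\pi2\sqrt\alpha\,\Pi G\chi'\,\sigma\cdot A'\,\chi'G\chi\Pi'$ then
satisfies $\|X-X'\|\le C\sqrt\alpha\,\Lambda^{-8}\|A'\|_*$, again by (\ref{CT}).

We estimate the two variances of $X'$. For every ball with $r\ge1/\Lambda$,
(\ref{good}) gives $\|G\chi'\one_{B(y,r)}\|\le\min\{48r,1\}$. Also
$\|G\chi\|\le48s$. So (\ref{balls}) with $T=G\chi'$ gives
$\|\E'X'^*X'\|\le C\alpha\lambda s^2$.

For the other variance take $T=\chi G^*\chi'$. We claim that
\[
\|T\one_{B(y,r)}\|\le\frac{C\,rs}{|y|+r}\ .
\]
If $|y|\le4(r+s)$, this follows from the bound $48\min\{r,s\}$. Otherwise choose
$\zeta$ with $\zeta=1$ on $B(0,s)$, $\zeta=0$ on $B(y,r)$ and
$|\nabla\zeta|\le C/|y|$, and use
$T\one_{B(y,r)}=\chi G^*[D,\zeta]G^*\chi'\one_{B(y,r)}$.

For a unit vector $u$, the vector $v=\chi'G^*\Pi u$ satisfies
$\|\one_{B(0,r)}v\|\le\min\{48r,1\}$ for $r\ge1/\Lambda$. Summing over dyadic
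shells, we see that $\int|v|^2(|x|+r)^{-2}dx$ is at most $C\lambda$ for $r\le1$.
It is at most $r^{-2}$ for $r\ge1$. By (\ref{balls}),
\[
\E'\|X'^*u\|^2\le C\alpha s^2\int_{1/\Lambda}^\infty\frac{dr}r
\int\frac{|v(x)|^2}{(|x|+r)^2}\,dx\le C\alpha\lambda^2s^2 .
\]
Therefore, for good $A$, (\ref{tropp}) gives
\begin{equation}\label{tail}
\Prob'(\|X'\|\ge x)\le\Lambda^C\exp\big(-cx^2/(\alpha\lambda^2s^2)\big).
\end{equation}

Now use (\ref{pisier}) with $\Phi(x)=(x-s)_+$. By independence, the fields $A$
that are not good contribute at most $C\Lambda^3p_t$. Markov's inequality gives
\begin{equation}\label{dev}
\Prob\big(\|(G-\bar G)\chi\|>2s\big)\le\Lambda^C(p_t+p_*),\qquad
p_*=e^{-c\Lambda^2}+e^{-c/(\alpha\lambda^2)} .
\end{equation}

{\it Step 4: Induction.} There is a family of at most $\Lambda^C$ balls such that
each ball in (\ref{good}) with $r\le1$ lies in a member of radius $s\le4r$. By
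stationarity, (\ref{dev}) holds for each member. If none of these exceptional
events occurs, (\ref{meanhardy}) gives $\|G_t\one_{B(y,r)}\|\le6s\le24r$. Since
$\|G_{t/2}u\|\le2\|G_tu\|$, (\ref{good}) then holds at $t/2$; for $r\ge1$ it is
trivial. Thus
\[
p_{t/2}\le\Lambda^C(p_t+p_*)\qquad\text{if }t\ge2\text{ and }p_t\le\Lambda^{-20}.
\]
There are at most $C\lambda$ steps from $t\in[\Lambda,2\Lambda)$ down to $t=1$.
So $p_t\le e^{C\lambda^2}p_*\le\Lambda^{-20}$ throughout, provided that
$\Lambda$ is large and $\alpha\lambda^4$ is small.

Steps 2 and 3 therefore apply at $t=1$. Part (a) follows from (\ref{var}) and
(\ref{mean}). For (b), use (\ref{pisier}) with $\Phi(x)=x$ and $s=2$. By
(\ref{tail}),
\[
\E\E'\|X\|\le C\sqrt\alpha\,\big(\lambda^{3/2}+\Lambda^3(p_1+\Lambda^{-8})\big).
\]
Together with (\ref{mean}) this proves (b).
\end{proof}

\section{Appendix: The Size of the Self-Energy}\label{size}

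Linear lower bounds on the self-energy of related models appear in \cite{LL0}.
We give a short proof for the present model. It is not used in the proof of
Theorem \ref{main}.

\begin{lm}
For $\alpha\le1$ we have $E(0)\ge c\,\alpha\Lambda$.
\end{lm}

\begin{proof}
Take $\Lambda=1$ and fix the total momentum $P$. Then
$D=\sigma\cdot(P-d\Gamma(k)+\sqrt\alpha A(0))$ on $\C^2\otimes\cF$. Let $\psi$ be
a unit vector with $\mathcal E=(\psi,(|D|+H_f)\psi)\le1/8$, and let
$\psi_0=\one(H_f<1/4)\psi$. Then $\|\psi-\psi_0\|^2\le4\mathcal E\le1/2$. By
Schwarz's inequality,
\begin{equation}\label{test}
|(D\Phi,\psi)|^2\le\mathcal E\,\|\Phi\|\,\|D\Phi\|
\end{equation}
for all $\Phi$ in the domain of $D$.

For $\Phi=\sigma\cdot P\,\psi_0$ we have $D\Phi=P^2\psi_0+O(|P|)$, so
(\ref{test}) shows that $|P|\le C$. Next take
$\Phi=\sigma\cdot a^*(\one_{|k|>1/4}\,g_0)\psi_0$. Since $\psi_0$ contains no
photon with $|k|>1/4$, we have $c\le\|\Phi\|\le C$, $\|D\Phi\|\le C$ and
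$(D\Phi,\psi_0)=\sqrt\alpha\,\|\Phi\|^2$. With (\ref{test}) this gives
$\sqrt\alpha\le C\sqrt{\mathcal E}$.
\end{proof}

\end{document}
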